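# The Hausdorff dimension of cusp excursions at linear speed in arithmetic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every diagonalizable flow on an arithmetic quotient of a semisimple group, we determine the Hausdorff dimension of the set of points whose orbits make infinitely many cusp excursions with prescribed speed and direction. The answer is given by an explicit increasing family of polytopes. This solves the shrinking-target problem at infinity for the injectivity radius and for the first minimum in every irreducible representation. For $\mathrm{SL}_n$ we obtain closed formulas. The linear dimension formulas stated by Fregoli–Zheng and by Zheng are correct at small speeds but false in general.

## 1. Introduction

Throughout, $\dim$ of a subset means Hausdorff dimension for a Riemannian metric.

### 1.1. Previous results

Let $\eta(x)$ be the injectivity radius at $x$, that is, the distance from the identity to the nearest other element of the stabilizer of $x$. For a flow $a_t$ put
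$$\mathcal W_\tau=\{x:\ \liminf_{t\to\infty}e^{\tau t}\eta(a_tx)=0\}.$$

Fregoli and Zheng [FZ] consider a regular diagonal flow on $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ with positive exponents $\alpha,\beta$ and $\sigma=\alpha+\beta$. They state that $\mathcal W_\tau$ has codimension $2\tau/\sigma$ for $0\le\tau<\sigma$, both in the whole space and in the closed expanding horosphere. Real rank one is treated in [Z1].

The most general statements I know are those of Zheng [Z2]. They concern flows in a $\mathbb Q$-split torus and the first minimum in an irreducible representation. That paper states upper and lower bounds in general. It states an exact formula, linear in $\tau$, when the group is $\mathbb Q$-simple and the highest weight is proportional to the sum of the roots in a unipotent radical. For the injectivity radius on $\mathrm{SL}_n$ the stated codimension is $(n-1)\tau/\sigma$, where $\sigma$ is the top exponent.

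On the space of lattices, flows with two eigenvalues are covered by Dodson [Do] and the variational principle of [DFSU]. Solan [So] treats all diagonal flows there, with exact results for a nonstandard metric and bounds for the standard one. For the shortest vector, the problem is close to the weighted Jarník–Besicovitch theory of [Ry, WW, BF].

### 1.2. The linear formula fails

Take $a_t=\mathrm{diag}(e^t,1,e^{-t})$ and $\tau=2-\varepsilon$ with $0<\varepsilon<1$. Let $u$ range over a bounded set of upper unipotent matrices. If $u\mathbb Z^3\in\mathcal W_\tau$, then for infinitely many integers $t$ there is a nonzero integer matrix $Z=\gamma-I$ with
$$\|a_tuZu^{-1}a_{-t}\|\ll e^{-\tau t}.$$
Hence $\|Z\|\ll e^{\varepsilon t}$ and
$$Z=s\,u^{-1}E_{31}u+O(e^{-(1-\varepsilon)t}),\qquad |s|\gg1 .$$
The entries of $u^{-1}E_{31}u$ include $1,u_{12},u_{13},-u_{23}$. So $Z$ determines $u$ up to $O(e^{-(1-\varepsilon)t})$. There are $O(e^{9\varepsilon t})$ choices of $Z$, so these $u$ form a set of dimension at most $9\varepsilon/(1-\varepsilon)$.

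For small $\varepsilon$ this contradicts the value $1+\varepsilon$ given by [FZ] and [Z2]. The error in [FZ] lies in the quoted dimension bound for tree-like families, which uses the diameters at level $j+1$ together with the densities up to that level. Subdividing the sets of a level makes those diameters arbitrarily small at almost no cost in density.

### 1.3. The main theorem

Let $G$ be the group of real points of a connected semisimple $\mathbb Q$-group of positive $\mathbb Q$-rank. Let $\Gamma\subset G(\mathbb Q)$ be arithmetic, $X=G/\Gamma$ and $d=\dim G$.

Fix a maximal $\mathbb Q$-split torus with real Lie algebra $\mathfrak a$. Fix a minimal $\mathbb Q$-parabolic subgroup $P$ containing it, with unipotent radical $N$, opposite radical $\bar N$ and closed chamber $\mathfrak a^+$. The letter $Q$ always denotes a $\mathbb Q$-parabolic subgroup with $P\subset Q\subset G$. Its unipotent radical is $N_Q$, and
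$$\delta_Q(y)=\operatorname{tr}(\operatorname{ad}y|_{\mathfrak n_Q}),\qquad y\in\mathfrak a.$$

By reduction theory [B1], there are a compact set $\Omega\subset G$ and a finite set $\Sigma\subset G(\mathbb Q)$ such that every $x\in X$ lies in $\Omega\exp(-y)\Sigma\Gamma/\Gamma$ for some $y\in\mathfrak a^+$. The vector $y$ is unique up to a bounded error. We call it $c(x)$, and fix a continuous version in §2. For lattices in $\mathbb R^n$, the coordinates of $-c(x)$ are the logarithms of the successive minima, up to $O(1)$.

Let $a_t=\exp(tH)$, where $\operatorname{ad}H$ is diagonalizable over $\mathbb R$. After a conjugation, which does not affect the results, $H$ centralizes $\mathfrak a$ and $\operatorname{ad}H$ has nonnegative eigenvalues on $\bar{\mathfrak n}$. We do not assume that $H\in\mathfrak a$, or that $H$ is regular.

Let $\Lambda_Q$ be the multiset of eigenvalues of $\operatorname{ad}H$ on $\mathfrak g/\mathfrak q$. For $\kappa\ge0$ put
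$$\varphi_Q(\kappa)=\int_0^\infty\min\big(\kappa,\ \#\{\lambda\in\Lambda_Q:\lambda>s\}\big)\,ds .$$
This is the sum of the $\kappa$ largest elements of $\Lambda_Q$, interpolated linearly, as in Falconer's singular value function [Fa]. Define the compact polytopes
$$\Pi_\kappa=\{y\in\mathfrak a^+:\ \delta_Q(y)\le\varphi_Q(\kappa)\text{ for all }Q\}.$$
They increase with $\kappa$, and equal a fixed polytope $\Pi_\infty$ for $\kappa\ge\dim N$.

Let $\mathcal L(x)$ be the set of limit points of $c(a_tx)/t$ as $t\to\infty$. For an unbounded set $\mathcal T\subset(0,\infty)$, let $\mathcal L_{\mathcal T}(x)$ be the set of limit points along $\mathcal T$.

**Theorem A.** *Let $0\le\kappa\le\dim N$, and let $U\subset X$ be open and nonempty.*

1. *For every $x$ we have $\mathcal L(x)\subset\Pi_\infty$. The set $\{x:\mathcal L(x)\not\subset\Pi_\kappa\}$ is a countable union of sets of dimension less than $d-\kappa$.*
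2. *For every unbounded $\mathcal T$, the set $\{x\in U:\mathcal L_{\mathcal T}(x)=\mathcal L(x)=\Pi_\kappa\}$ has dimension at least $d-\kappa$.*

*Consequently, for every closed set $Y\subset\mathfrak a$ that meets $\Pi_\infty$,*
$$\dim\{x\in U:\mathcal L(x)\cap Y\ne\emptyset\}=d-\min\{\kappa:\Pi_\kappa\cap Y\neq\emptyset\}.$$

Now let $\chi\in\mathfrak a^*$ be dominant, and let $\vartheta\asymp e^{-\chi\circ c}$ be a function on $X$. Examples are the first minimum in a $\mathbb Q$-irreducible representation and, for $\mathbb Q$-simple $G$, the injectivity radius (Lemma 1). Put
$$F_\chi(\kappa)=\max_{\Pi_\kappa}\chi,\qquad \tau_{\max}=\max_{\Pi_\infty}\chi,\qquad \kappa(\tau)=\min\{\kappa:F_\chi(\kappa)\ge\tau\},$$
and let $\bar\tau(x)=\limsup_{t\to\infty}-t^{-1}\log\vartheta(a_tx)$.

**Corollary B.** *We always have $\bar\tau(x)\le\tau_{\max}$. For $0\le\tau\le\tau_{\max}$,*
$$\dim\{x\in U:\bar\tau(x)=\tau\}=\dim\{x\in U:\bar\tau(x)\ge\tau\}=d-\kappa(\tau).$$
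*If $\psi>0$ and $\liminf_{t\to\infty} -t^{-1}\log\psi(t)=\tau\in[0,\tau_{\max})$, then*
$$\dim\{x\in U:\liminf_{t\to\infty}\vartheta(a_tx)/\psi(t)=0\}=d-\kappa(\tau).$$
*The same codimensions hold in every open piece of every orbit of the expanding horospherical subgroup.*

### 1.4. Closed formulas

In $\mathbb Q$-rank one, $\Pi_\kappa$ is the interval $0\le\delta_P(y)\le\varphi_P(\kappa)$.

For $\mathrm{SL}_n$, write $H=\mathrm{diag}(\mu_1,\dots,\mu_n)$ with $\mu_1\le\dots\le\mu_n$. The groups $Q$ correspond to subsets $J\subset\{1,\dots,n-1\}$. Put
$$\Phi_J=\{(i,j):i\le k<j\text{ for some }k\in J\}.$$
Then $\delta_J(y)=\sum_{\Phi_J}(y_i-y_j)$ and $\Lambda_J=(\mu_j-\mu_i)_{(i,j)\in\Phi_J}$.

**Theorem C.** *For $\mathrm{SL}_n$, every dominant $\chi\neq0$ is uniquely of the form $\sum_l b_l\delta_{J_l}$ with $b_l>0$ and $\emptyset\ne J_1\subsetneq J_2\subsetneq\cdots$. We have*
$$F_\chi(\kappa)=\sum_l b_l\,\varphi_{J_l}(\kappa).$$

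For the injectivity radius, $\chi(y)=y_1-y_n=\delta_{\{1,n-1\}}(y)/(n-1)$. This gives the following.

**Corollary D.** *On $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$, let $0\le\tau<\sigma=\mu_n-\mu_1$. The codimension of $\mathcal W_\tau$ is the number $\kappa$ for which $(n-1)\tau$ equals the interpolated sum of the $\kappa$ largest of*
$$\mu_n-\mu_1,\qquad \mu_i-\mu_1,\qquad\mu_n-\mu_i\qquad(1<i<n).$$
*In the setting of [FZ], with $\alpha\le\beta$, the dimension of $\mathcal W_\tau$ in the expanding horosphere is*
$$\begin{cases}3-2\tau/\sigma,&0\le\tau\le\sigma/2,\\ 2-(2\tau-\sigma)/\beta,&\sigma/2\le\tau\le(\sigma+\beta)/2,\\ 2(\sigma-\tau)/\alpha,&(\sigma+\beta)/2\le\tau<\sigma.\end{cases}$$
*The dimension in $X$ is larger by $5$.*

So the formula of [FZ] holds exactly when $\tau\le\sigma/2$. The $\mathrm{SL}_n$ formula of [Z2] fails for $\tau$ near $\sigma$ whenever $H$ has at least three distinct eigenvalues.

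Besides these corrections, the results go beyond the statements of [Z2] in three ways:

- They give the exact dimension for every highest weight and every semisimple $\mathbb Q$-group.
- They allow flows outside $\mathbb Q$-split tori.
- They treat exact speeds and arbitrary joint conditions on the vector $c(a_tx)/t$.

The main new tool is Theorem 3, which bounds the clustering of rational flags in an arbitrary Borel set.

## 2. Preliminaries

Give $G$ a right-invariant Riemannian metric. Let $m$ denote Haar measure on $G$ and on $X$. Let $K$ be a maximal compact subgroup, so that $G=KP$. Write $\Gamma_P=\Gamma\cap P$ and $\Gamma_N=\Gamma\cap N$.

Put $e_Q(r)=\sum_{\lambda\in\Lambda_Q}(\lambda-r)_+$. Directly from the definitions,
$$\varphi_Q(\kappa)=\inf_{r>0}\big(\kappa r+e_Q(r)\big),\qquad e_Q(r)=\max_{j\in\mathbb Z_{\ge0}}\big(\varphi_Q(j)-jr\big).\tag{1}$$

**Rational flags.** Let $\mathcal B=G/P$, with base point $o$. Put $\mathcal F=G(\mathbb Q)o$ and $\mathcal F_Q=Q(\mathbb Q)o$. Let $P_i$ be the maximal proper $\mathbb Q$-parabolic subgroups containing $P$. The forms $\delta_i=\delta_{P_i}$ are positive multiples of the fundamental weights.

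Fix a $\Gamma$-stable lattice $\mathfrak g_{\mathbb Z}\subset\mathfrak g(\mathbb Q)$. For $\xi=qo\in\mathcal F$, let $\pm v_i(\xi)\in\bigwedge\mathfrak g_{\mathbb Z}$ be the primitive vectors on the line $q\bigwedge^{\rm top}\mathfrak n_{P_i}$. For each $i$ use a $K$-invariant norm with $\|v_i(o)\|=1$. Define $h(g,\xi)$ and $c(g)=c(g\Gamma)$ in $\mathfrak a$ by
$$\delta_i(h(g,\xi))=\log\|gv_i(\xi)\|,\qquad \delta_i(c(g))=-\min_{\xi\in\mathcal F}\log\|gv_i(\xi)\|.$$
Both change by $O(1)$ when $g$ is multiplied on the left by a bounded element.

**Lemma 1.** *Let $g\in\Omega'\exp(-y)q\Gamma$, where $y\in\mathfrak a^+$, and where the compact set $\Omega'$ and $q\in G(\mathbb Q)$ are fixed. Then $c(g)=y+O(1)$.*

*In a $\mathbb Q$-irreducible representation with highest weight $\chi$, the first minimum of the $g$-translate of a $\Gamma$-stable rational lattice is $\asymp e^{-\chi(y)}$. If $G$ is $\mathbb Q$-simple with highest $\mathbb Q$-root $\chi$, then $\eta(g\Gamma)\asymp e^{-\chi(y)}$.*

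*Proof.* In a representation with highest weight $\chi$ we have $\|\exp(-y)v\|\gg e^{-\chi(y)}\|v\|$, with equality up to constants on the highest weight space. This proves the claim on first minima. Applied to the span of $Gv_i(o)$, with equality at $\xi=q^{-1}o$, it proves the claim on $c$.

For $\eta$ we may take $g\in\Omega'\exp(-y)q$. Conjugation by $g^{-1}$ is $O(e^{\chi(y)})$-Lipschitz and $\Gamma$ is discrete, which gives the lower bound. A nontrivial element of $q\Gamma q^{-1}$ in the highest root group gives the upper bound. ∎

The *denominator* of $q\in G(\mathbb Q)$ is the least integer $D\geq1$ such that $D\operatorname{Ad}(q)^{\pm1}$ preserve $\mathfrak g_{\mathbb Z}$. We have $qv_i(\xi)=s\,v_i(q\xi)$ with $D^{-d}\le|s|\le D^d$. Hence, uniformly in $g$ and $\xi$,
$$h(gq,\xi)=h(g,q\xi)+O(\log D),\qquad c(gq)=c(g)+O(\log D).\tag{2}$$

**Positions.** Let $Q^1$ be the subgroup of $Q$ fixing $v_i(o)$ up to sign for every $P_i\supset Q$. It is normal in $Q$ and unimodular. Write $\mathfrak a=\mathfrak a_Q\oplus\mathfrak a^Q$, where $\mathfrak a_Q$ centralizes the Levi factor of $Q$ and $\mathfrak a^Q=\mathfrak a\cap\mathfrak q^1$. Then $Q=\exp(\mathfrak a_Q)Q^1$. The form $\delta^Q=\delta_P-\delta_Q$ vanishes on $\mathfrak a_Q$.

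Right translation by $\exp b$, for $b\in\mathfrak a$, multiplies the invariant measure $\operatorname{vol}$ on $G/Q^1$ by $e^{\delta_Q(b)}$.

We identify $G/P^1$ with $\mathcal B\times\mathfrak a$ by $k\exp(b)P^1\mapsto(ko,b)$ for $k\in K$. The *position*
$$\operatorname{pos}(g,\xi)=(g\xi,h(g,\xi))$$
satisfies $\operatorname{pos}(g'g,\xi)=g'\operatorname{pos}(g,\xi)$. For $\gamma\in\Gamma$ it satisfies $\operatorname{pos}(g\gamma,\xi)=\operatorname{pos}(g,\gamma\xi)$.

The subspace $Q^1/P^1$ is $(Q/P)\times\mathfrak a^Q$. Its $Q^1$-invariant measure is
$$\operatorname{vol}_Q=e^{\delta^Q(b)}\,d\omega_Q\,db,$$
where $\omega_Q$ is the $(K\cap Q)$-invariant probability measure on $Q/P$.

We use the following standard facts [B1]. The set $\mathcal F$ is a finite union of $\Gamma$-orbits. Every arithmetic subgroup meets $Q$ in a lattice of $Q^1$, and this lattice is cocompact if $Q=P$. Unfolding then gives, for Borel $R\subset G/Q^1$,
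$$\int_X\#\{\gamma\in\Gamma/(\Gamma\cap Q):g\gamma Q^1\in R\}\,dm(g\Gamma)=\text{const}\cdot\operatorname{vol}R.\tag{3}$$
For $Q=P$ we call the integrand $n_R$, and normalize $\operatorname{vol}$ so that the constant is $1$.

## 3. The upper bound

Let $B_\varrho$ be the ball of radius $\varrho$ about the identity of $G$.

**Lemma 2.** *Let $D\subset G/Q^1$ be compact, $r>0$ and $\varrho=e^{-rt}$. For large $t$,*
$$\operatorname{vol}(B_\varrho a_{-t}D)\ll e^{te_Q(r)}.$$

*Proof.* We use Yomdin's method of semialgebraic sections [YC]. Realize $G$ as a matrix group, and $G/Q^1$ as the orbit of $(v_i(o)^{\otimes2})_{P_i\supset Q}$. Enlarge $D$ to a relatively compact open semialgebraic set. After changing $\varrho$ by a constant factor, we may replace $B_\varrho$ by $\{g\in G:\|g-I\|<\varrho\}$.

Put $l=\dim G/Q^1$ and consider
$$\Psi(Z,z)=(I+\varrho Z)a_{-t}z,\qquad \|Z\|<1,\quad I+\varrho Z\in G,\quad z\in D.$$
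These maps belong to one semialgebraic family, with parameters $\varrho$ and $a_{-t}\in G$. By definable choice [vdD], there are subsets of the domains, again in one semialgebraic family, that $\Psi$ maps bijectively onto the images. These subsets are uniformly bounded and have dimension at most $l$. By the Cauchy–Crofton formula, their $l$-dimensional measures are uniformly bounded. By the area formula, it suffices to bound the $l$-Jacobian of $\Psi$.

At a given point $(Z,z)$, compose $d\Psi$ with the volume-preserving translation by $((I+\varrho Z)a_{-t})^{-1}$. Up to a bounded change of variables, the result is the map
$$\mathfrak g\oplus T_z\to T_z,\qquad (Y,\zeta)\mapsto\varrho\,\pi_z(\operatorname{Ad}(a_t)Y)+\zeta.$$
Here $\pi_z:\mathfrak g\to T_z$ is the derivative of the orbit map at $z$. The Jacobian is therefore
$$\ll\max_{0\le j\le l}\varrho^j\big\|\textstyle\bigwedge^j(\pi_z\operatorname{Ad}a_t)\big\|.$$

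Write $z=gQ^1$ with $g$ bounded. By duality, the last norm is comparable to the norm of $a_{-t}g$ restricted to
$$U_j=\textstyle\bigwedge^j(\mathfrak g/\mathfrak q^1)^*\subset\bigwedge^j\mathfrak g^*.$$
The largest eigenvalue of $-H$ on $U_j$ is $\varphi_Q(j)$. Since $U_j$ is $Q$-stable, the span of $GU_j$ is generated from $U_j$ by $\bar{\mathfrak n}$. Applying $\bar{\mathfrak n}$ does not increase eigenvalues of $-H$. So the norm is $\ll e^{t\varphi_Q(j)}$, and (1) finishes the proof. ∎

**Proof of Theorem A(1).** By Lemma 1, $\mathcal L(x)\subset\mathfrak a^+$. Let $y\in\mathfrak a^+\setminus\Pi_\kappa$. By (1), there are $Q$, $r>0$ and $\kappa'\in(\kappa,d]$ with
$$\delta_Q(y)>\kappa'r+e_Q(r).$$
Put $X_t=\{x:|c(a_tx)-ty|<\varepsilon t\}$ and $\varrho=e^{-rt}$.

If $g\Gamma\in X_t$, then $a_tg\gamma q^{-1}\in\Omega\exp(-y')$ for some $\gamma\in\Gamma$, $q\in\Sigma$ and $y'$ with $|y'-ty|\le\varepsilon t+O(1)$. Cover the possible $y'$ by $t^{O(1)}$ unit balls. Lemma 2, and (3) for the groups $q\Gamma q^{-1}$, give
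$$m(B_\varrho X_t)\ll t^{O(1)}\exp t\big(e_Q(r)-\delta_Q(y)+O(\varepsilon)\big).$$

The part of $X_t$ in a fixed compact set is covered by $N_t\ll\varrho^{-d}m(B_\varrho X_t)$ balls of radius $2\varrho$. For small $\varepsilon$ we obtain
$$\sum_{t\in\mathbb N}N_t\varrho^{d-\kappa'}<\infty.$$
If $\mathcal L(x)$ meets the open $\varepsilon$-ball about $y$, then $x\in X_t$ for infinitely many integers $t$. Such $x$ therefore form a set of dimension at most $d-\kappa'$. Countably many of these balls cover $\mathfrak a^+\setminus\Pi_\kappa$.

If $y\notin\Pi_\infty$, we can take $\kappa'=d$. Then $N_t=0$ for large $t$, so $y$ belongs to no $\mathcal L(x)$. ∎

## 4. Clusters of rational flags

For a Borel set $E\subset\mathcal B$, $h\in\mathfrak a$ and $\rho\ge1$, put
$$R(E,h,\rho)=E\times\{b:|b-h|\le\rho\},\qquad |E|_Q=\sup_{k\in K}\omega_Q(k^{-1}E\cap Q/P),$$
$$M(E,h)=\max_Q e^{\delta^Q(h)}|E|_Q .$$
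Thus $|E|_Q$ is the largest measure of $E$ in a fibre of $\mathcal B\to G/Q$. If $E\neq\emptyset$, the term $Q=P$ equals $1$.

**Theorem 3.** *For every $\rho\ge1$ and $\varepsilon>0$ there is $C$ with the following property. For all Borel $E\subset\mathcal B$ and all $h\in\mathfrak a$, the set $R=R(E,h,\rho)$ satisfies*
$$\int_{\{n_R>C(2+|h|)^CM(E,h)\}}n_R\,dm\le\varepsilon\operatorname{vol}R .$$

The proof counts only pairs of flags that are opposite within a fibre. An argument modulo many primes then shows that a typical large cluster forces many such pairs.

For a function on $N$ that is right-invariant under a lattice commensurable with $\Gamma_N$, write $\mathbb E_n$ for its mean. The mean is unchanged by left translation by $N$ and by right translation by $N(\mathbb Q)$.

### 4.1. Opposite flags

The rational Bruhat decomposition [B2, §21] reads $\mathcal F_Q=\bigsqcup_wN(\mathbb Q)wo$. Here $w$ runs over the relative Weyl group of the Levi factor of $Q$. Let $w_Q$ be its longest element, and put $\mathcal F_Q^{\rm op}=N(\mathbb Q)w_Qo$.

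**Lemma 4.** *Uniformly in $g\in G$, $E$, $h$ and $\rho\geq1$,*
$$\mathbb E_n\,\#\{\xi\in\mathcal F^{\rm op}_Q:\operatorname{pos}(gn,\xi)\in R(E,h,\rho)\}\ll e^{O(\rho)}e^{\delta^Q(h)}|E|_Q.$$

*Proof.* For $b\in\mathfrak a^Q$ and fixed $C'$ we have
$$\#\{\xi\in\mathcal F_Q:|h(1,\xi)-b|\le C'\}\ll e^{\delta^Q(b)}.\tag{4}$$
Indeed, replacing $1$ by an element of a bounded neighbourhood of the identity in $Q^1$ changes $h(1,\xi)$ by $O(1)$. So the left side is at most a constant times the integral over $Q^1/(\Gamma\cap Q)$ of the same count with a larger $C'$. Unfolding each of the finitely many $(\Gamma\cap Q)$-orbits in $\mathcal F_Q$ gives (4).

Let $z_0=\operatorname{pos}(1,w_Qo)$. The map $(n,b)\mapsto nz_0\exp b$ identifies $N/N_Q\times\mathfrak a^Q$ with an open subset of $Q^1/P^1$. In these coordinates $\operatorname{vol}_Q$ is a constant multiple of $dn\otimes e^{\delta^Q(b)}db$.

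Let $\mu$ be the mean over $n$ of the counting measure of $\{\operatorname{pos}(n,\xi):\xi\in\mathcal F_Q^{\rm op}\}$. It is $N$-invariant, so $\mu=dn\otimes\mu'$ for a measure $\mu'$ on $\mathfrak a^Q$. Testing against a fixed compact subset of $N/N_Q$ and using (4), we see that $\mu'$ gives mass $\ll e^{\delta^Q(b)}$ to the unit ball about $b$. Comparing the two measures on each slice $\{n\}\times\mathfrak a^Q$ gives
$$\mu\big(g^{-1}R(E,h,\rho)\big)\ll\operatorname{vol}_Q\big(g^{-1}R(E,h,\rho+1)\cap Q^1/P^1\big).$$

The left side is the mean we want. Write $g=k\exp(b_0)q$ with $k\in K$, $b_0\in\mathfrak a_Q$ and $q\in Q^1$. By $Q^1$-invariance, the right side is the $\operatorname{vol}_Q$-measure of
$$(k^{-1}E\cap Q/P)\times\{b\in\mathfrak a^Q:|b+b_0-h|\le\rho+1\}.$$
Since $\delta^Q(b_0)=0$, the lemma follows. ∎

### 4.2. A robust linear span

Put $v(\xi)=\bigotimes_iv_i(\xi)$. Let $V_Q$ be the $\mathbb Q$-span of $v(\mathcal F_Q)$, and let $V=V_G$. The representation $V$ is irreducible, its highest weight $\chi_0=\sum\delta_i$ is regular, and its $N$-fixed vectors form the line through $v(o)$. Let $V_{\mathbb Z}$ be its lattice of integral tensors. For $\xi=qo$ put $\mathfrak n_\xi=\operatorname{Ad}(q)\mathfrak n(\mathbb Q)$.

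**Lemma 5.**

1. *The vectors $v(\xi)$ with $\xi\in\mathcal F_Q\setminus\mathcal F_Q^{\rm op}$ span a proper subspace of $V_Q$.*
2. *Let $o\in\mathcal G\subset\mathcal F$, and let $Q$ be minimal with $\mathcal G\subset\mathcal F_Q$. A subspace $W\subset V_Q$ invariant under $\mathfrak n_\xi$ for all $\xi\in\mathcal G$ is $0$ or $V_Q$.*

*Proof.* (1) All weights occurring in $nwv(o)$ are at least $w\chi_0$ in the dominance order. So $w_Q\chi_0$ does not occur if $w\ne w_Q$. It does occur in $w_Qv(o)$.

(2) Write each $\xi\in\mathcal G$ as $nwo$. Since $W$ is $N(\mathbb Q)$-invariant, it is invariant under the Lie algebra $\mathfrak h$ generated by $\mathfrak n$ and the algebras $\operatorname{Ad}(w)\mathfrak n$ for the $w$ that occur.

The centralizer $\mathfrak z$ of $\mathfrak a$ normalizes $\mathfrak h$. Thus $\mathfrak h+\mathfrak z$ is the Lie algebra of a $\mathbb Q$-parabolic subgroup $Q'$ with $P\subset Q'\subset Q$. This subgroup contains both $P$ and $wPw^{-1}$, so it contains $w$. By minimality, $Q'=Q$.

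If $W\neq0$, it contains a nonzero $N$-fixed vector, and hence $v(o)$. As $\mathfrak z$ preserves the line through $v(o)$, the $\mathfrak h$-module generated by $v(o)$ is $\mathfrak q$-stable. It therefore equals $V_Q$. ∎

The next construction is modelled on Harder–Narasimhan filtrations; compare the submodularity lemma of [ABRS]. Fix $T\ge1$. For a finite set $Z\subset\mathcal F_Q$ and a subspace $W\subset V_Q$, put
$$s_Z(W)=\#\{\xi\in Z:v(\xi)\in W\}-T\dim W.$$

**Lemma 6.** *The function $s_Z$ has a largest maximizer $\langle Z\rangle$. It has these properties:*

1. *If $Z\subset Z'$, then $\langle Z\rangle\subset\langle Z'\rangle$. Also $\langle qZ\rangle=q\langle Z\rangle$ for $q\in Q(\mathbb Q)$.*
2. *If $\langle Z\rangle=0$, then $\#Z\le T\dim V$.*
3. *If $\langle Z\rangle=V_Q$, then $\#(Z\cap\mathcal F_Q^{\rm op})\ge T$.*

*Proof.* A vector in $W\setminus W'$ lies in $(W+W')\setminus W'$. So for $Z\subset Z'$,
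$$s_Z(W)+s_{Z'}(W')\le s_Z(W\cap W')+s_{Z'}(W+W').$$
If $W$ maximizes $s_Z$ and $W'$ maximizes $s_{Z'}$, it follows that $W+W'$ maximizes $s_{Z'}$. This gives existence, by taking $Z=Z'$, and monotonicity. Equivariance is clear.

For (2), compare $0$ with $V_Q$. For (3), compare $V_Q$ with the subspace in Lemma 5(1). ∎

### 4.3. Proof of Theorem 3

We may assume $\operatorname{vol}R>0$. Let
$$\tilde X=\{g\Gamma_P\in G/\Gamma_P:gP^1\in R\}.$$
This set has Haar measure $\operatorname{vol}R$, and each $x\in X$ has $n_R(x)$ preimages in it. Let $\mathbb P$ be the normalized measure on $\tilde X$. The condition $gP^1\in R$ is right $N$-invariant. So a function $\Phi$ on $\tilde X$ has the same expectation as $g\mapsto\mathbb E_n\Phi(gn)$.

Let $J$ be a large integer. Implied constants below are independent of $E$, $h$ and $J$. For sufficiently large constants $C_0,C_1,C_2$, chosen in this order, put
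$$\Theta=\big(C_1J(2+|h|)\big)^2,\qquad L=C_0\log\Theta,\qquad T=Je^{C_2JL}M(E,h).$$
Fix $Q\ne P$, and define
$$Z_j(g)=\{\xi\in\mathcal F_Q:\operatorname{pos}(g,\xi)\in R(E,h,\rho+jL)\},\qquad W_j(g)=\langle Z_j(g)\rangle .$$
The sets $Z_j(g)$ are finite. For $\gamma\in\Gamma\cap Q$ we have $W_j(g\gamma)=\gamma^{-1}W_j(g)$.

**Step 1: stabilization.** For each $g$, the increasing sequence $W_j(g)$ jumps at most $\dim V$ times. So there is $j\in\{1,3,\dots,2J-1\}$ with
$$\mathbb P(W_{j-1}\ne W_{j+1})\le\dim V/J.$$
Fix this $j$ and write $W=W_j$. Call $g$ *stable* if $W_{j-1}(g)=W_{j+1}(g)$.

**Step 2: $W(g)$ is $\mathfrak n$-invariant with probability $1-O(1/J)$.** Let $\pm\mathbf w(g)\in\bigwedge V_{\mathbb Z}$ be the primitive Plücker vectors of $W(g)$, with $\mathbf w=1$ if $W=0$. Let
$$\mathfrak n_{\mathbb Z}=\{Y\in\mathfrak n(\mathbb Q):[Y,\mathfrak g_{\mathbb Z}]\subset\mathfrak g_{\mathbb Z}\}.$$
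Let $\Delta(g)$ be the greatest common divisor of the coordinates of all the vectors $Y\mathbf w(g)$, $Y\in\mathfrak n_{\mathbb Z}$. The function $\Delta$ is right $\Gamma_P$-invariant. It vanishes exactly when $W(g)$ is $\mathfrak n$-invariant.

Take a prime $\ell\in[\Theta,2\Theta]$ and an element $Y$ of a fixed basis of $\mathfrak n_{\mathbb Z}$. For integers $0\le s<\ell$ put $q_s=\exp(sY/\ell)$. These elements have denominators $\Theta^{O(1)}$. By (2) and the choice of $C_0$,
$$Z_{j-1}(g)\subset q_sZ_j(gq_s)\subset Z_{j+1}(g).$$
If $g$ is stable, Lemma 6(1) gives $W(gq_s)=q_s^{-1}W(g)$.

Multiply the polynomial $s\mapsto\exp(-sY/\ell)\mathbf w(g)$ by a rational number so that its coefficients are integral and have no common divisor. Call the result $\mathbf f(s)$. Its degree is bounded, so $\mathbf f(s)\not\equiv0\pmod\ell$ for all but $O(1)$ values of $s$. On the other hand,
$$Y\mathbf f(s)=-\ell\,\mathbf f'(s)\equiv0\pmod\ell .$$
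For stable $g$, the vector $\mathbf f(s)$ is an integer multiple of $\mathbf w(gq_s)$. Hence $\ell$ divides $Y\mathbf w(gq_s)$ for all but $O(1)$ values of $s$.

Let $\Phi(g)$ be the indicator of $\ell\nmid Y\mathbf w(g)$. It is right-invariant under the finite-index subgroup of $\Gamma_N$ that acts trivially on $V_{\mathbb Z}/\ell V_{\mathbb Z}$. Therefore
$$\mathbb E_n\Phi(gn)=\mathbb E_n\,\frac1\ell\sum_{s=0}^{\ell-1}\Phi(gnq_s)\le\mathbb E_n\mathbf 1_{\{gn\text{ is not stable}\}}+O(1/\ell).$$
Sum over the basis elements $Y$ and integrate over $\tilde X$. This gives
$$\mathbb P(\ell\nmid\Delta)\ll1/J\qquad\text{for every prime }\ell\in[\Theta,2\Theta].\tag{5}$$

Since $P^1/\Gamma_P$ is compact, every point of $\tilde X$ has a representative $g$ with $\|g^{-1}\|\le e^{O(1+|h|)}$. For such $g$, the space $W(g)$ is spanned by some of the vectors $v(\xi)$ with $\xi\in Z_j(g)$, since otherwise it would not maximize $s_{Z_j(g)}$. These integral vectors have norm at most $e^{O(1+|h|+JL)}$. So if $\Delta(g)\neq0$, then
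$$\log\Delta(g)\ll1+|h|+JL.$$
Thus at most $O(|h|+J)$ primes in $[\Theta,2\Theta]$ divide $\Delta(g)$. By Chebyshev's estimate and the choice of $C_1$, this is at most half of the primes in that interval. Averaging (5) over $\ell$ gives $\mathbb P(\Delta\neq0)\ll1/J$.

**Step 3: good points.** By Lemma 4, Markov's inequality and the choice of $C_2$,
$$\mathbb P\big(\#(Z_j(g)\cap\mathcal F_Q^{\rm op})\ge T\big)\ll1/J.$$
Call $g\Gamma_P\in\tilde X$ *good* if the following holds for every $Q\neq P$, with its own index $j$: the space $W(g)$ is $\mathfrak n$-invariant, and $\#(Z_j(g)\cap\mathcal F_Q^{\rm op})<T$. A point is good with probability $1-O(1/J)$.

We claim that each $x\in X$ has at most $T\dim V$ good preimages. Suppose $g\Gamma_P$ is one. Let $\mathcal G$ be the set of flags $\gamma o$, for $\gamma\in\Gamma$, such that $g\gamma\Gamma_P$ is a good point of $\tilde X$. Let $Q$ be minimal with $\mathcal G\subset\mathcal F_Q$. If $Q=P$, then $\#\mathcal G=1$.

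Otherwise all these $\gamma$ lie in $Q$, and $\gamma^{-1}W(g)=W(g\gamma)$ is $\mathfrak n$-invariant. So $W(g)$ is $\mathfrak n_\xi$-invariant for every $\xi\in\mathcal G$. By Lemma 5(2), $W(g)$ is $0$ or $V_Q$. Goodness and Lemma 6(3) exclude $V_Q$. Lemma 6(2) now gives
$$\#\mathcal G\le\#Z_j(g)\le T\dim V,$$
which proves the claim.

If $n_R(x)>2T\dim V$, more than half of the preimages of $x$ are not good. Hence
$$\int_{\{n_R>2T\dim V\}}n_R\,dm\ll\operatorname{vol}R/J.$$
Choose $J$ in terms of $\varepsilon$. For this fixed $J$, we have $2T\dim V\le C(2+|h|)^CM(E,h)$ for some $C$. ∎

## 5. A Frostman measure for one excursion

**Proposition 7.** *Let $0\le\kappa\le\dim N$ and $y\in\Pi_\kappa$. There is a compact set $X_0\subset X$ with the following property. For every $\varepsilon>0$ and all large $t$, there is a probability measure on*
$$X_0\cap\{x:c(a_tx)=ty+O(1)\}$$
*that gives mass at most $e^{\varepsilon t}u^{d-\kappa}$ to every ball of radius $u>0$.*

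*Proof.* **The measure.** Define $H_0\in\mathfrak a$ by $a_{-t}\in\exp(tH_0)P^1$. Then $\delta_Q(H_0)=\sum_{\lambda\in\Lambda_Q}\lambda$. Put $h=t(H_0-y)$.

For $0\le r\le\infty$, let $\mathfrak b_r\subset\bar{\mathfrak n}$ be the set of vectors whose component in each $\lambda$-eigenspace of $\operatorname{ad}H$ has norm at most $e^{-t\min(\lambda,r)}$. Put
$$R=\{\bar n\exp(b)P^1:\bar n\in\exp\mathfrak b_\infty,\ |b-h|\le1\},\qquad \nu=\frac{n_R\,m}{\operatorname{vol}R}.$$
Then $\operatorname{vol}R\asymp e^{-t\delta_P(y)}$, and $\nu$ is a probability measure.

If $n_R(x)>0$, then $a_tx=g\exp(-ty)p\Gamma$ with $g\in G$ and $p\in P^1$ bounded. Conjugation by $\exp(-ty)$ keeps $p$ bounded, because $y\in\mathfrak a^+$. So $c(a_tx)=ty+O(1)$ by Lemma 1.

**No escape of mass.** This step is a form of the non-divergence of translated horospheres [MS]. We use the polynomial case of [KM, Theorem 5.2], which states the following. Let $\Psi$ be a polynomial map of bounded degree from a Euclidean ball to $\mathrm{SL}_d(\mathbb R)$. Suppose that $\sup\|\Psi v\|\gg1$ for all nonzero $v\in\bigwedge\mathbb Z^d$. Then the proportion of the ball on which $\Psi\mathbb Z^d$ has a nonzero vector shorter than $s$ tends to $0$ with $s$, uniformly in $\Psi$.

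Apply this to $n\mapsto\operatorname{Ad}(\exp(h)pn)$, with $p\in P^1$ bounded, on a ball in exponential coordinates that covers $N/\Gamma_N$. (The sign of the determinant is immaterial.)

To check the hypothesis, let $0\ne v\in\bigwedge\mathfrak g_{\mathbb Z}$. Applying a bounded number of basis elements of $\mathfrak n_{\mathbb Z}$ to $v$ produces a nonzero integral $N$-fixed vector $v'$. The derivatives of a polynomial of bounded degree are controlled by its supremum, so
$$\sup_n\|\exp(h)pnv\|\gg\|\exp(h)pv'\|.$$
The weights of the $N$-fixed vector $pv'$ are dominant. Moreover $\delta_i(h)\ge0$ for all $i$, since $\delta_i(y)\le\varphi_{P_i}(\kappa)\le\delta_i(H_0)$. So the right side is $\gg1$.

The measure $\nu$ is an average of bounded translates of the invariant measures on the orbits $\exp(h)pN\Gamma/\Gamma$. By Mahler's criterion, there is a compact set $X_0$, independent of $t$ and $\varepsilon$, with $\nu(X_0)\ge3/4$.

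**One scale.** Fix $r\ge0$. Put $\varrho=\varrho_0e^{-rt}$ and $B=B_\varrho$, where $\varrho_0$ is a small constant. For suitable constants $C$ and $\rho$,
$$B^2R\subset R':=R(E',h,\rho),\qquad E'=\exp(C\mathfrak b_r)o.$$

The function $\min(\cdot,r)$ is subadditive on $[0,\infty)$, so $[\mathfrak b_r,\mathfrak b_r]\subset O(1)\mathfrak b_r$. By the Campbell–Hausdorff formula, the part of $E'$ in the fibre of $\mathcal B\to G/Q$ through $\bar no\in E'$ lies in $\bar n\exp(O(1)\mathfrak b_r\cap\mathfrak q)o$. Therefore
$$|E'|_Q\ll\prod_{\lambda\in\Lambda_P\setminus\Lambda_Q}e^{-t\min(\lambda,r)},$$
and so
$$e^{\delta^Q(h)}|E'|_Q\ll\exp t\big(e_P(r)-\delta_P(y)+\delta_Q(y)-e_Q(r)\big).$$
Since $y\in\Pi_\kappa$, (1) gives $\delta_Q(y)-e_Q(r)\le\kappa r$. Using also the case $Q=G$, we obtain
$$M(E',h)\ll e^{te_P(r)}\varrho^{-\kappa}\operatorname{vol}R,\qquad \operatorname{vol}R'\ll e^{te_P(r)}\operatorname{vol}R.\tag{6}$$

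For $\zeta\in\mathcal B$, the image of $m|_B$ under $g\mapsto g\zeta$ has density $\ll\varrho^{d-\dim N}$ and is supported in a ball of radius $O(\varrho)$. The part of $\exp(\mathfrak b_\infty)o$ in such a ball has measure $\ll\prod_{\lambda\in\Lambda_P}\min(\varrho,e^{-\lambda t})$. Hence, for every $z\in G/P^1$,
$$m\{g\in B:gz\in R\}\ll\varrho^de^{-te_P(r)}.$$
Summing over flags gives
$$\int_Bn_R(gx)\,dm(g)\ll\varrho^de^{-te_P(r)}\,n_{BR}(x).\tag{7}$$

Apply Theorem 3 to $R'$ with a small constant $\varepsilon_1$. By (6), the resulting threshold satisfies
$$T_r\le t^{O(1)}e^{te_P(r)}\varrho^{-\kappa}\operatorname{vol}R.$$
Let $D_r=\{x:n_{BR}(x)>T_r\}$. If $g\in B$ and $gx\in D_r$, then $n_{R'}(x)>T_r$. By invariance of $m$, then (7) and (6),
$$m(B)\int_{D_r}n_R\,dm\le\int_{\{n_{R'}>T_r\}}\int_Bn_R(gx)\,dm(g)\,dm(x)\ll\varepsilon_1\varrho^d\operatorname{vol}R.$$
Thus $\nu(D_r)\ll\varepsilon_1$. For $x\notin D_r$, (7) gives
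$$\nu(Bx)\le t^{O(1)}\varrho^{d-\kappa}.\tag{8}$$

**All scales.** Let $r$ run over the multiples of $\varepsilon/(2d)$, from $0$ up to a fixed $r_1\ge\max\Lambda_P$. Choose $\varepsilon_1$ so that the union of these finitely many sets $D_r$ has $\nu$-measure at most $1/4$. Restrict $\nu$ to $X_0\setminus\bigcup D_r$ and normalize.

For radii $u$ between $\varrho_0e^{-r_1t}/2$ and $\varrho_0/2$, apply (8) at the next larger scale. This bounds the mass of a ball by $t^{O(1)}e^{\varepsilon t/2}u^{d-\kappa}$.

For smaller radii, note that $e_P(r_1)=0$. Off $D_{r_1}$, the density of $\nu$ is therefore at most $t^{O(1)}e^{\kappa r_1t}$, which gives the bound $t^{O(1)}u^{d-\kappa}$.

For larger radii the assertion is trivial once $t$ is large. ∎

## 6. The lower bound

We pass from one excursion to infinitely many by an energy argument, in the spirit of Persson and Reeve [PeR]. Write
$$I_s(\mu)=\iint\operatorname{dist}(g,g')^{-s}\,d\mu(g)\,d\mu(g').$$
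We need two facts.

**(E)** Suppose that probability measures $\mu_k$ on a fixed compact set converge weakly to $\mu$. Suppose that they give mass $O(u^{s'})$ to all balls of radius $u$, uniformly in $k$. Then $I_s(\mu_k)\to I_s(\mu)$ for $0<s<s'$. Indeed, pairs at distance less than $u$ contribute $O(u^{s'-s})$.

**(Q)** For small $\varrho$, every point of a fixed compact subset of $G$ is within $\varrho$ of an element of $G(\mathbb Q)$ with denominator $\varrho^{-O(1)}$.

To prove (Q), recall that $G$ is unirational over $\mathbb Q$ [B2, Theorem 18.2], and that $G(\mathbb Q)$ is dense in $G$ [PR, Theorem 7.7]. So some rational map defined over $\mathbb Q$ is regular on a closed cube and sends it onto a subset of $G$ with nonempty interior. Finitely many rational translates of this image cover the compact set. Now round the coordinates in the cube.

**Lemma 8.** *Let $y\in\Pi_\kappa$, $\varepsilon>0$ and $s_1,\dots,s_j\in(0,d-\kappa)$. Let $f$ be a continuous probability density with compact support in an open set $O\subset G$. For all large $t$ there is a continuous probability density $f'$ with compact support in*
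$$O\cap\{g:|c(a_tg)-ty|<\varepsilon t\}$$
*such that $I_{s_i}(f'm)\le I_{s_i}(fm)+\varepsilon$ for $i\le j$.*

*Proof.* Choose $\varepsilon_2>0$ small in terms of $\varepsilon$. Then choose $\varepsilon_3>0$ so that
$$s':=d-\kappa-\varepsilon_3/\varepsilon_2>\max_i s_i.$$
Put $\varrho=e^{-\varepsilon_2t}$. Take the measure of Proposition 7 with parameter $\varepsilon_3$, and lift it to a fixed compact subset of $G$. Some ball $B(g_0,\varrho)$ has mass $\gg\varrho^d$. Let $\nu_0$ be the normalized restriction to this ball. It gives mass $\ll\varrho^{-d}e^{\varepsilon_3t}u^{d-\kappa}$ to balls of radius $u$.

For $z\in\operatorname{supp}f$, use (Q) to choose measurably an element $q(z)\in G(\mathbb Q)$ within $\varrho$ of $g_0^{-1}z$. Right translations are isometries. So the right translate $\nu_0q(z)$ obeys the same bound, and is supported within $O(\varrho)$ of $z$. Put
$$\mu_t=\int\nu_0q(z)\,f(z)\,dm(z).$$
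Then $\mu_t\to fm$ weakly. By (2), $c(a_tg)=ty+O(\varepsilon_2t)$ on the support of $\mu_t$, with an implied constant independent of $\varepsilon_2$. So for large $t$ this support lies in the required open set.

A ball of radius $u\ge\varrho$ has $\mu_t$-mass $\ll u^d$. For a ball of radius $u<\varrho$, only a set of $z$ of measure $O(\varrho^d)$ contributes. Its mass is therefore
$$\ll e^{\varepsilon_3t}u^{d-\kappa}\le u^{s'}.$$
By (E), $I_{s_i}(\mu_t)\to I_{s_i}(fm)$. For a fixed large $t$, convolve $\mu_t$ with a continuous bump function supported close enough to the identity, and use (E) again. ∎

**Proof of Theorem A(2).** Let $O_0\subset G$ be a small ball that projects isometrically into $U$. Let $f_0$ be a continuous probability density with compact support in $O_0$. Choose $s_j\uparrow d-\kappa$, and a sequence $(y_j)$ in $\Pi_\kappa$ all of whose tails are dense in $\Pi_\kappa$.

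By Lemma 8 we find inductively times $t_j\in\mathcal T$ with $t_j\ge j$, densities $f_j$, and open sets $O_j$ such that:

- $\operatorname{supp}f_j\subset O_j$ and $\overline{O_j}\subset O_{j-1}$;
- $|c(a_{t_j}g)/t_j-y_j|<2^{-j}$ for all $g\in O_j$;
- $I_{s_i}(f_jm)\le I_{s_i}(f_{j-1}m)+2^{-j}$ for $i\le j$.

A weak limit point $\mu$ of $(f_jm)$ is a probability measure supported on $\bigcap O_j$. By lower semicontinuity, $I_s(\mu)<\infty$ for every $s<d-\kappa$. So $\mu$ vanishes on sets of dimension less than $d-\kappa$.

Every $g\in\bigcap O_j$ satisfies $\Pi_\kappa\subset\mathcal L_{\mathcal T}(g\Gamma)$. By part (1), $\mu$-almost every $g$ satisfies $\mathcal L(g\Gamma)\subset\Pi_\kappa$. This proves (2).

For the final assertion, the minimum $\kappa_0$ exists by compactness. The lower bound is (2) with $\kappa=\kappa_0$. The upper bound follows from (1) applied to all $\kappa<\kappa_0$, and is trivial if $\kappa_0=0$. ∎

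**Proof of Corollary B.** The vector $c(a_tx)/t$ stays bounded as $t\to\infty$, so $\bar\tau(x)=\max_{\mathcal L(x)}\chi$.

The functions $\varphi_Q$ are concave and piecewise linear. So $\{(\kappa,y):y\in\Pi_\kappa\}$ is a convex polyhedron. Hence $F_\chi$ is continuous, concave and nondecreasing, with $F_\chi(0)=0$. It follows that $\kappa(\tau)$ is continuous on $[0,\tau_{\max}]$ and that $F_\chi(\kappa(\tau))=\tau$.

The assertions about $\bar\tau$ now follow from Theorem A. The upper bound uses $Y=\{\chi\ge\tau\}$, and the lower bound uses part (2).

The set defined by $\psi$ lies in $\{\bar\tau\ge\tau\}$. For its lower bound, choose $\mathcal T$ along which $-t^{-1}\log\psi(t)\to\tau$. Apply Theorem A(2) with $\kappa=\kappa(\tau')$, and let $\tau'\downarrow\tau$.

Finally, all these sets are invariant under the group of $g$ for which $a_tga_{-t}$ stays bounded as $t\to+\infty$. This group is complementary to the expanding horospherical subgroup. Near any point, each set is therefore bi-Lipschitz equivalent to the product of a Euclidean ball with its horospherical slice. So the codimensions agree. ∎

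## 7. Proof of Theorem C

The form $\delta_J$ is a combination, with positive coefficients, of exactly the fundamental weights indexed by $J$. In a decomposition of $\chi$ along a chain, the largest set must therefore be the support $J$ of $\chi$. Its coefficient must be the largest $b$ for which $\chi-b\delta_J$ is dominant. Induction on the support gives existence and uniqueness.

Thus the cones spanned by chains form a simplicial subdivision of the dominant cone. Fix $\kappa$. Let $\tilde F$ be the function that is linear on each of these cones and satisfies $\tilde F(\delta_J)=\varphi_J(\kappa)$. By the definition of $\Pi_\kappa$, we have $F_\chi(\kappa)\le\tilde F(\chi)$.

**It suffices to show that $\tilde F$ is convex.** On a maximal cone containing $\chi$, the function $\tilde F$ is evaluation at some $y\in\mathfrak a$. Convexity gives $\delta_J(y)\le\varphi_J(\kappa)$ for all $J$. Equality holds for the full set, which corresponds to $P$. If $J$ omits only $k$, then
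$$y_k-y_{k+1}=\delta_P(y)-\delta_J(y)\ge\varphi_P(\kappa)-\varphi_J(\kappa)\ge0.$$
Hence $y\in\Pi_\kappa$, and $\chi(y)=\tilde F(\chi)$.

**Convexity.** It is enough to check convexity across each wall between two maximal cones. The two chains then differ in a single set: $J\cup\{k\}$ is replaced by $J\cup\{k'\}$, with $k<k'$. Put
$$Z_1=\Phi_{J\cup\{k\}}\setminus\Phi_J,\qquad Z_2=\Phi_{J\cup\{k'\}}\setminus\Phi_J,\qquad Z_0=Z_1\cup Z_2.$$
For a function $p$ on pairs, write $p(Z)=\sum_{(i,j)\in Z}p_{ij}$. Call $p$ superadditive if $p_{il}\ge p_{ij}+p_{jl}$ whenever $i<j<l$.

We claim there are $u,v>0$ such that, for every superadditive $p$,
$$u\,p(Z_1)+v\,p(Z_2)\ge p(Z_0),\tag{9}$$
with equality when $p_{ij}=y_i-y_j$.

If the cuts $k$ and $k'$ lie in different blocks of the partition defined by $J$, then $Z_1$ and $Z_2$ are disjoint, and we take $u=v=1$. Otherwise the cuts split one block into consecutive intervals $I_1,I_2,I_3$, of sizes $n_1,n_2,n_3$ with sum $n_0$. Take $u=(n_1+n_2)/n_0$ and $v=(n_2+n_3)/n_0$. The left side of (9) minus the right side is then
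$$\frac1{n_0}\sum_{(i,j,l)\in I_1\times I_2\times I_3}(p_{il}-p_{ij}-p_{jl}).$$
This proves the claim.

The equality case of (9) is the linear relation among the generators of the two cones. Convexity across the wall is therefore the inequality
$$uD_1+vD_2\ge D_0,$$
where $D_a$ is the increase in $\varphi_J(\kappa)$ when $Z_a$ is added to $\Phi_J$.

Let $N_a(s)$ and $N_J(s)$ count the pairs with $\mu_j-\mu_i>s$ in $Z_a$ and in $\Phi_J$ respectively. Then
$$D_a=\int_0^\infty\min\big((\kappa-N_J(s))_+,\,N_a(s)\big)\,ds .$$
Put
$$\theta(s)=\min\Big(1,\frac{(\kappa-N_J(s))_+}{N_0(s)}\Big),$$
with $\theta(s)=1$ where $N_0(s)=0$. This function is nonnegative and nondecreasing. So
$$p_{ij}=\int_0^{\mu_j-\mu_i}\theta(s)\,ds$$
is superadditive. Moreover $p(Z_a)=\int_0^\infty\theta N_a\,ds\le D_a$, with equality for $a=0$. Now (9) gives $uD_1+vD_2\ge D_0$. ∎

Corollary D follows from Lemma 1, Corollary B and Theorem C. For $n=3$ the equation is $2\tau=\varphi_P(\kappa)$ with $\Lambda_P=\{\sigma,\beta,\alpha\}$. Its three linear pieces give the three stated cases.
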